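\documentclass[reqno,oneside,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{defi}{Definition}

\newcommand{\hits}{\triangleright}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}

\title[Classification and Uniqueness of Enveloping Actions]{Classification and Uniqueness of Enveloping Actions for Partial Hopf Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alves and Batista proved that a partial Hopf action has an enveloping action and that the minimal one is unique. In this article we drop minimality. First, we classify all enveloping actions, and also those in which the given algebra is a two-sided ideal. Second, we show that the latter are always unique if and only if they always have local units. Third, we prove uniqueness for Hopf algebras with a nonzero integral and at most quadratic growth, for affine Hopf algebras of linear growth, for pointed Hopf algebras, and for everything built from these by extensions and free products. Finally, we show that uniqueness fails at cubic growth, over every field.
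\end{abstract}

\maketitle

\section{Introduction}

A group acting on an algebra $B$ acts partially on each ideal $A$ of $B$. When the translates of $A$ span $B$, one calls $B$ an enveloping action of $A$. Dokuchaev and Exel \cite{dok} determined which partial group actions on unital algebras have an enveloping action, and showed that there is never more than one.

Partial actions of Hopf algebras were introduced by Caenepeel and Janssen \cite{caen}, and their globalization theorem is due to Alves and Batista \cite{AB}. Every partial action on a unital algebra $A$ has an enveloping action, in which $A$ is a right ideal. One can make $A$ a two-sided ideal exactly when the partial action is symmetric, and we call such enveloping actions \emph{bilateral}. The uniqueness statement of \cite{AB} is weaker than the one for groups, since it applies only to enveloping actions which are minimal.

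The theorem has since been carried over to weak Hopf algebras \cite{weak}, to nonunital algebras \cite{AF} and to braided categories \cite{CP}, with the same restriction. The work closest to ours concerns partial modules. Alves, Batista and Vercruysse \cite{ABV} constructed a secondary dilation, showed that it is always minimal if and only if the dilation functor is exact, and verified this for two Hopf algebras, of dimensions $2$ and $4$. Batista, Hautekiet and Vercruysse \cite{BHV} described the standard dilation as a Hom-object for pointed Hopf algebras with finitely many grouplikes. Our purpose is to find all the enveloping actions of a partial action and to see how far the full uniqueness theorem of \cite{dok} extends. The paper is arranged as follows.

In section 2, we classify the enveloping actions of an arbitrary partial action as quotients of a universal one, defined on $H\ot A$. For a symmetric partial action with minimal enveloping algebra $B$, the bilateral ones correspond to the $H$-submodules of the kernel of the product $B\ot_BB\to B$ (Theorems \ref{universal} and \ref{bilateral}).

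In section 3, we prove that bilateral enveloping actions over a given $H$ are always unique if and only if they always have right local units (Theorem \ref{criterion}).

In section 4, we prove our main result, Theorem \ref{main}. Uniqueness holds, with no minimality assumption and over any field, if $H$ has a nonzero integral and at most quadratic growth, if $H$ is affine of at most linear growth, or if $H$ is pointed. It also holds for every Hopf algebra obtained from these by repeatedly forming extensions and passing to a Hopf algebra whose coradical lies in the subalgebra they generate. Growth enters through the recurrence of a random walk on the simple comodules.

In section 5, we show that uniqueness fails for the coordinate algebra of $SL_2$ in every characteristic. This algebra has cubic growth, and has a nonzero integral in characteristic zero, so the degree $2$ above is the best possible integer. We do not obtain a description, in terms of the structure of $H$ alone, of all Hopf algebras for which uniqueness holds.

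\section{Classification of enveloping actions}

\subsection{Partial actions and enveloping actions}

We work over a field $k$, and all Hopf algebras have bijective antipode. Summation signs are omitted in Sweedler's notation. In any $H$-module algebra, unital or not,
\begin{equation}\label{move}
\begin{aligned}
(h\hits x)y&=h_{(1)}\hits\big(x(S(h_{(2)})\hits y)\big),\\
x(h\hits y)&=h_{(2)}\hits\big((S^{-1}(h_{(1)})\hits x)y\big).
\end{aligned}
\end{equation}

A \emph{partial action} of $H$ on a unital algebra $A$ is a linear map $h\ot a\mapsto h\cdot a$ with
\[
1\cdot a=a,\qquad h\cdot(ab)=(h_{(1)}\cdot a)(h_{(2)}\cdot b),\qquad
h\cdot(g\cdot a)=(h_{(1)}\cdot 1_A)(h_{(2)}g\cdot a).
\]
It is \emph{symmetric} if also $h\cdot(g\cdot a)=(h_{(1)}g\cdot a)(h_{(2)}\cdot 1_A)$. The three axioms imply
\begin{equation}\label{axiom}
h\cdot(a(g\cdot b))=(h_{(1)}\cdot a)(h_{(2)}g\cdot b).
\end{equation}

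\begin{defi}
An enveloping action of $A$ is a possibly nonunital $H$-module algebra $B'$ with an injective multiplicative linear map $\theta:A\to B'$ such that $\theta(A)$ is a right ideal, $\theta(h\cdot a)=\theta(1_A)(h\hits\theta(a))$ and $B'=H\hits\theta(A)$. It is bilateral if $\theta(A)$ is a two-sided ideal. It is minimal if $\theta(1_A)M\neq0$ for every nonzero $H$-submodule $M$ of $B'$.
\end{defi}

In the bilateral case $\theta(1_A)$ is a central idempotent. A \emph{morphism} of enveloping actions is an $H$-linear multiplicative map compatible with the embeddings of $A$. Since $B'=H\hits\theta(A)$, there is at most one morphism between two enveloping actions, and it is surjective.

We shall use the following results of \cite[Theorems 1--3 and Proposition 4]{AB}. Define $\varphi:A\to\Hom_k(H,A)$ by $\varphi(a)(h)=h\cdot a$, and let $B=H\hits\varphi(A)$, where $(h\hits f)(g)=f(gh)$. With the convolution product, $(B,\varphi)$ is the unique minimal enveloping action, called \emph{standard}. Every enveloping action has a morphism $\Phi$ onto it. It is bilateral if and only if the partial action is symmetric. In particular, a partial action with a bilateral enveloping action is symmetric.

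\subsection{The universal enveloping action}

The standard enveloping action is the smallest one. Formula (\ref{move}) suggests how to build the largest.

\begin{teo}\label{universal}
Let $H$ act partially on $A$. Let $\widehat B=H\ot A$, with $H$ acting by left multiplication on the first factor and with the product
\[
(h\ot a)(g\ot b)=h_{(1)}\ot a(S(h_{(2)})g\cdot b).
\]
Then $\widehat B$ is an enveloping action of $A$ for $\iota(a)=1\ot a$. The map $J\mapsto\widehat B/J$ is a bijection from the $H$-stable ideals of $\widehat B$ contained in
\[
N(A)=\Big\{\sum_i h_i\ot a_i \ :\ \sum_i gh_i\cdot a_i=0 \mbox{ for all } g\in H\Big\}
\]
onto the isomorphism classes of enveloping actions of $A$.
\end{teo}

\begin{proof}
By (\ref{axiom}), both ways of multiplying $h\ot a$, $g\ot b$ and $l\ot c$ give
\[
h_{(1)}\ot a(S(h_{(3)})g\cdot b)(S(h_{(2)})l\cdot c).
\]
Also $(l_{(1)}h\ot a)(l_{(2)}g\ot b)=lh_{(1)}\ot a(S(h_{(2)})g\cdot b)$, so $\widehat B$ is an $H$-module algebra. The identity $\iota(a)(g\hits\iota(b))=\iota(a(g\cdot b))$ shows that it is an enveloping action.

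If $(B',\theta)$ is an enveloping action, then $h\ot a\mapsto h\hits\theta(a)$ is a morphism by (\ref{move}). For the standard action its kernel is $N(A)$. Composing with $\Phi$, we see that its kernel always lies in $N(A)$. Conversely, $N(A)\cap\iota(A)=0$, so every $\widehat B/J$ as in the statement is an enveloping action. It determines $J$, because morphisms are unique.
\end{proof}

For the trivial action on $A=k$ we get $\widehat B=H$, with product $(h,g)\mapsto\epsilon(g)h$, and $N(A)=\ker\epsilon$. Hence, if right ideals are allowed, uniqueness fails for every $H\neq k$, even for a group algebra. The enveloping actions to compare with those of \cite{dok} are the bilateral ones.

\subsection{Bilateral enveloping actions}

\begin{lemma}\label{ann}
Let $(B',\theta)$ be bilateral and let $Z$ be an $H$-submodule with $\theta(1_A)Z=0$. Then $B'Z=ZB'=0$. This applies to $Z=\ker\Phi$.
\end{lemma}

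\begin{proof}
As $\theta(1_A)$ is central, $\theta(A)Z=Z\theta(A)=0$, and we apply (\ref{move}). For the last claim, $\theta(1_A)\ker\Phi\subseteq\theta(A)\cap\ker\Phi=0$.
\end{proof}

Thus $B'$ is an extension of $B$ by an annihilator ideal. Such extensions of an idempotent ring are governed by $B\ot_BB$, a construction familiar from Quillen's theory of firm rings \cite{quillen}.

\begin{teo}\label{bilateral}
Let $A$ carry a symmetric partial action, with standard enveloping action $B$. Let $Z(A)$ be the kernel of the multiplication $\mu:B\ot_BB\to B$, with the diagonal action of $H$. The isomorphism classes of bilateral enveloping actions of $A$ are in bijection with the $H$-submodules $Z\subseteq Z(A)$, by $Z\mapsto(B\ot_BB)/Z$.
\end{teo}

\begin{proof}
The product $zz'=\mu(z)\ot\mu(z')$ makes $\widetilde B=B\ot_BB$ an $H$-module algebra, and $\mu$ is $H$-linear and multiplicative. Put $e=\varphi(1_A)$ and $\tilde\theta(a)=\varphi(a)\ot e$, so that $\mu\tilde\theta=\varphi$. Since $e$ is a central idempotent, for $x\in\varphi(A)$ and $y\in B$ we have
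\[
x\ot y=xy\ot e,\qquad y\ot x=yx\ot e.
\]
It follows that $\tilde\theta$ is multiplicative, that its image is an ideal, and that $\tilde\theta(1_A)(h\hits\tilde\theta(a))=\tilde\theta(h\cdot a)$. Moreover
\[
(h\hits x)\ot y=h_{(1)}\hits\big(x\ot(S(h_{(2)})\hits y)\big)\in H\hits\tilde\theta(A).
\]
So $\widetilde B$ is a bilateral enveloping action. An $H$-submodule $Z\subseteq Z(A)$ annihilates $\widetilde B$ on both sides and meets $\tilde\theta(A)$ trivially. Hence $\widetilde B/Z$ is a bilateral enveloping action, and it determines $Z$.

Conversely, let $(B',\theta)$ be bilateral. For $x,y\in B$ choose preimages $x',y'$ under $\Phi$. By Lemma \ref{ann}, $x'y'$ does not depend on the choices. Therefore $\Psi(x\ot y)=x'y'$ defines an $H$-linear map $\widetilde B\to B'$ with $\Phi\Psi=\mu$ and $\Psi\tilde\theta=\theta$. Since $\Psi(z)$ is a preimage of $\mu(z)$, we have $\Psi(zz')=\Psi(z)\Psi(z')$. Thus $\Psi$ is a morphism with kernel in $Z(A)$.
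\end{proof}

\section{Uniqueness and local units}

For a group, the enveloping algebra is a sum of unital ideals, and this is the source of uniqueness in \cite{dok}. We shall see that a weak form of this property is both necessary and sufficient. From now on, $R$ denotes a unital algebra and modules over it are right modules.

\begin{defi}
Let $I$ be an ideal of $R$. An $R$-module $M$ is $I$-unital if $x\in xI$ for all $x\in M$. An algebra $B'$ has right local units if $b\in bB'$ for all $b\in B'$.
\end{defi}

The local units are not required to be idempotent. Since $I$ annihilates $xR/xI$, a module is $I$-unital if and only if it has no nonzero subquotient annihilated by $I$. Equivalently, $UI=U$ for each of its submodules $U$. Consequently $I$-unital modules are closed under submodules, quotients, extensions and sums.

If $R$ is an $H$-module algebra and $e$ is a central idempotent, then $H\hits eR$ is an ideal by (\ref{move}). It is a bilateral enveloping action of $eR$, for the partial action $h\cdot a=e(h\hits a)$.

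\begin{teo}\label{criterion}
The following conditions on $H$ are equivalent.
\begin{enumerate}
\item[(i)] Every symmetric partial action of $H$ has only one bilateral enveloping action, up to isomorphism.
\item[(ii)] If $e$ is a central idempotent of an $H$-module algebra $R$ and $I=H\hits eR$, then every $R$-module $M$ with $MI=M$ is $I$-unital.
\item[(iii)] Every bilateral enveloping algebra has right local units.
\end{enumerate}
If they fail, some symmetric partial action has a family of pairwise nonisomorphic bilateral enveloping actions indexed by all the left ideals of $H$.
\end{teo}

\begin{proof}
For (ii)$\Rightarrow$(iii), take $R=k\oplus B'$, $e=\theta(1_A)$ and $M=I=B'$. Here $MI=M$ because $h\hits\theta(a)=(h_{(1)}\hits\theta(a))(h_{(2)}\hits e)$. If (iii) holds, then $\ker\Phi=(\ker\Phi)B'=0$ by Lemma \ref{ann}, which gives (i).

Suppose that (ii) fails, say $M=MI$ and $x\notin xI$. Replacing $M$ by $M/xI$, we may assume $x\neq0$ and $xI=0$. On $W=H\ot M$ put
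\[
g\hits(h\ot y)=gh\ot y,\qquad (h\ot y)r=h_{(1)}\ot y(S(h_{(2)})\hits r).
\]
Then $W$ is an $R$-module and $h\hits(wr)=(h_{(1)}\hits w)(h_{(2)}\hits r)$. In particular, (\ref{move}) holds with the first factor in $W$. This gives $1\ot M=(1\ot M)I\subseteq H\hits We$, and so $W=H\hits We$. Also $(H\ot x)e=0$.

The algebra $D=\End_R(R\oplus W)$ is an $H$-module algebra for
\[
(h\hits f)(v)=h_{(1)}\hits f(S(h_{(2)})\hits v),
\]
and right multiplication by $e$ is a central idempotent $\bar e$ of $D$. So $B'=H\hits\bar eD$ is a bilateral enveloping action of $A=\bar eD$. For $w\in W$ define $f_w\in D$ by $f_w(r,w')=(0,wr)$. The map $w\mapsto f_w$ is injective and $H$-linear, and $\bar ef_w=f_{we}$. As $W=H\hits We$, its image lies in $B'$.

The image $Z$ of $H\ot x$ is therefore a free $H$-submodule of $B'$ of rank one with $\bar eZ=0$. By Lemma \ref{ann}, each $H$-submodule $Z'\subseteq Z$ is an ideal, and $Z'\cap A=0$. The quotients $B'/Z'$ form the required family. In particular (i) fails.
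\end{proof}

\section{The uniqueness theorem}

\subsection{Steady comodules}

In the group case, a translate of $A$ is a copy of $A$ twisted by an automorphism. In general we must twist by a comodule. Let $R$ be an $H$-module algebra, $M$ an $R$-module and $V$ a left $H$-comodule. Then $M\ot V$ is an $R$-module by
\begin{equation}\label{twist}
(x\ot v)r=x(v_{(-1)}\hits r)\ot v_{(0)}.
\end{equation}
This construction is exact in each variable, and $(M\ot V)\ot X=M\ot(V\ot X)$. For an $H$-stable ideal $I$ we have
\begin{equation}\label{easy}
MI=0\ \Rightarrow\ (M\ot V)I=0,\qquad MI=M\ \Rightarrow\ (M\ot V)I=M\ot V.
\end{equation}
The second implication follows from $xr\ot v=(x\ot v_{(0)})(S^{-1}(v_{(-1)})\hits r)$.

\begin{defi}
A left $H$-comodule $V$ is steady if $M\ot V$ is $I$-unital whenever $R$ is an $H$-module algebra, $I$ is an $H$-stable ideal and $M$ is an $I$-unital $R$-module. We call $H$ steady if all its left comodules are steady.
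\end{defi}

\begin{prop}\label{units}
If $H$ is steady, every enveloping algebra of a partial action of $H$ has right local units.
\end{prop}

\begin{proof}
Given $(B',\theta)$, take $R=k\oplus B'$ and $I=B'$. The right ideal $\theta(A)$ is $I$-unital, hence so is $\theta(A)\ot H$. By (\ref{move}), the surjection $\theta(A)\ot H\to B'$ given by $x\ot h\mapsto S^{-1}(h)\hits x$ is $R$-linear.
\end{proof}

\begin{prop}\label{gen}
$H$ is steady in each of the following cases:
\begin{enumerate}
\item[(i)] $H$ is pointed;
\item[(ii)] the coradical of $H$ lies in the subalgebra generated by a family of steady Hopf subalgebras;
\item[(iii)] $H\ot k'$ is steady over some field extension $k'$ of $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Steady comodules are closed under subcomodules, quotients, extensions, sums and tensor products. So in (i) and (ii) it suffices to consider simple comodules. Case (i) follows from $g\hits I=I$ for grouplike $g$. In case (ii), a product $K_1\cdots K_n$ of members of the family is a quotient of the steady comodule $K_1\ot\cdots\ot K_n$. Hence the coradical is a steady comodule, and it contains a copy of every simple one.

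In case (iii), if $M$ is $I$-unital then $M\ot k'$ is $(I\ot k')$-unital. Each $w\in M\ot V$ then satisfies $w\ot1\in wI\ot k'$, that is, $w\in wI$.
\end{proof}

\subsection{Growth}

For a nonzero finite dimensional comodule $Y$, with coinvariants $Y^{\co}$, write $p(Y)=\dim Y^{\co}/\dim Y$. The next lemma is the main step. It says that, if $X$ is not steady, then each coinvariant of $Y$ produces a new subquotient annihilated by $I$, while there is only a bounded amount of room for such subquotients.

\begin{lemma}\label{count}
Let $X$ be a finite dimensional comodule which is not steady. There is a bounded function $s\geq0$ on nonzero finite dimensional comodules such that $s(X)>0$ and, for all $Y$ and $V$,
\begin{equation}\label{gain}
s(Y\ot V)\geq s(Y)+p(Y)s(V).
\end{equation}
\end{lemma}

\begin{proof}
Choose $R$, $I$, an $I$-unital module $M$, and $w\in M\ot X$ with $w\notin wI$. Fix a finite dimensional subspace $F\subseteq M$ with $w\in F\ot X$. By a \emph{chain} for $Y$ we mean a sequence of $R$-submodules
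\[
U_1'\subseteq U_1\subseteq U_2'\subseteq U_2\subseteq\cdots\subseteq U_n'\subseteq U_n\subseteq M\ot Y,\qquad U_iI\subseteq U_i'.
\]
Its \emph{weight} is
\[
\sum_{i=1}^n\dim\frac{U_i\cap(F\ot Y)}{U_i'\cap(F\ot Y)}\ \leq\ \dim F\dim Y.
\]
Let $\nu(Y)$ be the largest weight of a chain and put $s(Y)=\nu(Y)/\dim Y$. Then $s\leq\dim F$, and the chain $wI\subseteq wR$ shows that $s(X)>0$.

Take a chain of weight $\nu(Y)$, and let $N=M\ot Y^{\co}\cong M^t$, where $t=\dim Y^{\co}$. Since $N$ is $I$-unital, $U_i\cap N=(U_i\cap N)I\subseteq U_i'$. By the modular law, $U_i\cap(U_i'+N)=U_i'$. Hence adding $N$ to all terms of the chain does not lower its weight, and we may assume that $N\subseteq U_1'$.

By (\ref{easy}), the modules $U_i'\ot V\subseteq U_i\ot V$ form a chain for $Y\ot V$. Its weight is $\nu(Y)\dim V$, and all its terms contain $N\ot V$. Now $N\ot V\cong(M\ot V)^t$ meets $F\ot Y\ot V$ in $(F\ot V)^t$. Place a chain of weight $\nu(V)$ in each of the $t$ summands, adding to its terms all the preceding summands. This gives a chain of weight $t\nu(V)$ inside $N\ot V$. Concatenating the two chains, we obtain
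\[
\nu(Y\ot V)\geq\nu(Y)\dim V+t\nu(V),
\]
which is (\ref{gain}).
\end{proof}

We say that $H$ has at most linear, quadratic or cubic \emph{growth} if, for every finite dimensional subspace $C$, $\dim C^n$ is respectively $O(n)$, $O(n^2)$ or $O(n^3)$. An algebra is \emph{affine} if it is finitely generated.

\begin{prop}\label{linear}
An affine Hopf algebra of at most linear growth is steady.
\end{prop}

\begin{proof}
Otherwise we have $X$ and $s$ as in Lemma \ref{count}. Choose a finite dimensional subcoalgebra $C\ni1$ which generates $H$ and contains the image under $S$ of the coefficients of $X$. Let $\dim C^n\leq cn$ for $n\geq1$. Given $Y$, choose $r\geq1$ such that $S^{-1}$ maps the coefficients of $Y$ into $C^r$. For $0\leq j<r$, the map
\[
y\ot z\mapsto y_{(0)}\ot S^{-1}(y_{(-1)})S(z_{(-1)})\ot z_{(0)}
\]
sends $Y\ot X^{\ot j}$ into $(Y\ot C^{2r}\ot X^{\ot j})^{\co}$. It is injective, as we see by applying $\epsilon$ to the middle factor. So $p(Y\ot C^{2r}\ot X^{\ot j})\geq1/(2cr)$, and (\ref{gain}) gives
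\[
s(Y\ot C^{2r}\ot X^{\ot r})\geq s(Y)+\frac{s(X)}{2c}.
\]
As $Y$ is arbitrary, $s$ is unbounded, a contradiction.
\end{proof}

For quadratic growth we use a random walk on the simple comodules. Until Proposition \ref{quadratic}, let $k$ be algebraically closed and let $H$ have a nonzero integral. Then the injective hull $E(U)$ of a simple comodule $U$ is finite dimensional, and a finite dimensional comodule is injective if and only if it is projective \cite[Chapters 3 and 5]{romenos}. Put $E=E(k)$. A finite dimensional comodule $X$ has two duals $X'$ and $X^\circ$, with
\[
\Hom(Y,Z\ot X)\cong\Hom(Y\ot X',Z),\qquad \Hom(Y\ot X,Z)\cong\Hom(Y,Z\ot X^\circ).
\]
These dualities are exact and mutually inverse. Tensoring on either side preserves injectives, so $E(U)\subseteq U\ot E$. We write $\Omega$ for the set of isomorphism classes of simple comodules and $[Y:U]=\dim\Hom(Y,E(U))$ for composition multiplicities.

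The following fact is known for finite tensor categories. We repeat the argument of \cite[Section 6.4]{EGNO}.

\begin{lemma}\label{cover}
The projective cover $\Pi(U)$ of $U\in\Omega$ has the same dimension as $E(U)$.
\end{lemma}

\begin{proof}
There is a permutation $\sigma$ of $\Omega$ with $E(T)=\Pi(\sigma T)$. Let $G=\sigma k$. Counting the summands $E$ of $E(T)\ot X$ by their socles and by their tops, we get
\[
[X':T]=\dim\Hom(k,E(T)\ot X)=\dim\Hom(E(T)\ot X,G)=[G\ot X^\circ:\sigma T].
\]
For $X=U^\circ$ this says $G\ot U^{\circ\circ}\cong\sigma U$. In particular $G\ot G^\circ$ is simple. As it contains $k$, we have $\dim G=1$. So $Y\mapsto G\ot Y^{\circ\circ}$ is an autoequivalence preserving dimensions, and it takes $\Pi(U)$ to $\Pi(\sigma U)=E(U)$.
\end{proof}

Our walk is reversible when $H$ is cosemisimple, but we do not know this in general. We use the Cartan matrix to establish a sector condition, the usual substitute for reversibility (see \cite{mathieu}). The last step is the classical argument for quadratic growth (see \cite[Chapter I]{woess}).

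\begin{lemma}\label{recurrent}
Suppose in addition that $H$ has at most quadratic growth. Let $V$ be a finite dimensional comodule containing $E$, and let $X=V\oplus V'$. Then
\[
\sum_{n\geq0}\frac{[X^{\ot n}:k]}{(\dim X)^n}=\infty.
\]
\end{lemma}

\begin{proof}
Give $\Omega$ the measure $m(U)=\dim U\dim E(U)$. Call a stochastic matrix $\Theta$ on $\Omega$ \emph{balanced} if it preserves $m$. It then acts as a contraction on the real space $\ell^2(m)$, and its adjoint $\Theta^*$ is balanced. Put
\[
\DD_\Theta(f)=\langle(1-\Theta)f,f\rangle=\frac12\sum_{U,T}m(U)\Theta(U,T)(f(U)-f(T))^2.
\]
By Jensen's inequality and $\DD_{\Theta^*}=\DD_\Theta$,
\begin{equation}\label{jensen}
\|(1-\Theta)f\|^2\leq2\DD_\Theta(f),\qquad\|(1-\Theta^*)f\|^2\leq2\DD_\Theta(f).
\end{equation}

For a nonzero finite dimensional comodule $Y$, consider the matrices
\begin{gather*}
P_Y(U,T)=\frac{[U\ot Y:T]\dim T}{\dim U\dim Y},\qquad
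Q_Y(U,T)=\frac{[T\ot Y':U]\dim E(T)}{\dim E(U)\dim Y},\\
\Gamma(U,T)=\frac{[E(U):T]\dim T}{\dim E(U)}.
\end{gather*}
They are stochastic; for $Q_Y$ this is because $[T\ot Y':U]=\dim\Hom(T,E(U)\ot Y)$ is the multiplicity of $E(T)$ as a summand of $E(U)\ot Y$. We have $m(U)Q_Y(U,T)=m(T)P_{Y'}(T,U)$. So all $P_Y$ and $Q_Y$ are balanced and $Q_Y^*=P_{Y'}$. The matrix $\Gamma$ is balanced by Lemma \ref{cover}, since
\[
\sum_U[E(U):T]\dim U=\sum_U[\Pi(T):U]\dim U=\dim\Pi(T).
\]

Put $Q=Q_V$, $P=P_X=\frac12(P_V+Q^*)$ and $\DD=\DD_P$. Counting the composition factors of $E(U)\ot V$ in two ways gives $Q\Gamma=\Gamma P_V$. Therefore
\begin{equation}\label{split}
2(1-P)=(2-Q-Q^*)+(1-\Gamma)(1-P_V)-(1-Q)(1-\Gamma).
\end{equation}
Entrywise, $P_V\leq2P$ and $Q^*\leq2P$. Also $\Gamma\leq(\dim V)P_V$, because $U\subseteq E(U)\subseteq U\ot V$. So $\DD_{P_V}$, $\DD_Q$ and $\DD_\Gamma$ are bounded by multiples of $\DD$. The first term on the right of (\ref{split}) is a positive symmetric operator with quadratic form $2\DD_Q$. Applying the Cauchy--Schwarz inequality to it, and (\ref{jensen}) to the other two terms, we find a constant $c$ with
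\begin{equation}\label{sector}
|\langle(1-P)f,g\rangle|\leq c\sqrt{\DD(f)\DD(g)},\qquad f,g\in\ell^2(m).
\end{equation}

The series in the statement is $\sum_nP^n(k,k)$. Suppose that it converges, and let $a$ be $m(k)$ times its sum. Let $\delta$ be the indicator function of $k\in\Omega$ and put $f_t=\sum_nt^nP^n\delta$ for $0<t<1$. Then
\[
(1-t)f_t+t(1-P)f_t=\delta.
\]
Pairing with $f_t$ gives $(1-t)\|f_t\|^2+t\DD(f_t)\leq a$. Pairing with $g\in\ell^2(m)$ and using (\ref{sector}) then gives
\[
m(k)g(k)\leq\sqrt{(1-t)a}\,\|g\|+c\sqrt{a\DD(g)}.
\]
Letting $t\to1$, we conclude that $\DD(g)$ is bounded away from zero on the functions with $g(k)=1$.

We now contradict this. Join $U$ and $T$ by an edge when $P(U,T)>0$. In that case $T$ is a composition factor of $U\ot X$, and $U\subseteq E(T)\ot X^\circ\subseteq T\ot E\ot X^\circ$. Let $C\ni1$ be a finite dimensional subcoalgebra containing the coefficients of $X$ and of $E\ot X^\circ$. Let $d(U)\leq\infty$ be the distance from $k$ to $U$. If $d(U)\leq n$, the coefficients of $U$ lie in $C^n$. Hence
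\[
m(\{d\leq n\})\leq\dim E\sum_{d(U)\leq n}(\dim U)^2\leq\dim E\dim C^n\leq c'n^2\qquad(n\geq1).
\]
The function $g_j=\max(0,\min(1,2-2^{-j}d))$ has finite support, $g_j(k)=1$, and
\[
\DD(g_j)\leq4^{-j}m(\{d\leq2^{j+1}\})\leq4c'.
\]
Different $g_j$ vary along disjoint sets of edges. So $g=\frac1n(g_1+\cdots+g_n)$ has $g(k)=1$ and $\DD(g)\leq4c'/n$, which tends to zero.
\end{proof}

\begin{prop}\label{quadratic}
Over any field, a Hopf algebra with a nonzero integral and at most quadratic growth is steady.
\end{prop}

\begin{proof}
By Proposition \ref{gen}(iii) we may assume that $k$ is algebraically closed. Every finite dimensional comodule is contained in some $X$ as in Lemma \ref{recurrent}. Suppose that $X$ is not steady. We have $\dim(E\ot Y)^{\co}=[Y':k]=[Y:k]$ for all $Y$. So (\ref{gain}) gives
\[
s(E\ot X^{\ot n})\geq s(X)\sum_{j<n}p(E\ot X^{\ot j})=\frac{s(X)}{\dim E}\sum_{j<n}\frac{[X^{\ot j}:k]}{(\dim X)^j}.
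\]
By Lemma \ref{recurrent}, this contradicts the boundedness of $s$.
\end{proof}

\subsection{Extensions}

We say that $H$ is an \emph{extension} of $L$ by $K$ if there is a surjective Hopf map $\pi:H\to L$ such that $H$ is injective as a right $L$-comodule and $K=H^{\co L}$ is a Hopf subalgebra. This includes the cleft extensions, and more generally the exact sequences of Hopf algebras with $H$ faithfully flat over $K$.

For a right $L$-comodule algebra $T$, a \emph{Hopf module} is a right $T$-module and right $L$-comodule in which the coaction sends $wt$ to $w_{(0)}t_{(0)}\ot w_{(1)}t_{(1)}$. We need Schneider's theorem \cite[Theorem I]{schneider}: if $T$ is an injective comodule and the map $T\ot T\to T\ot L$, $x\ot y\mapsto xy_{(0)}\ot y_{(1)}$, is onto, then $U\cong U^{\co L}\ot_{T^{\co L}}T$ for every Hopf module $U$. It applies to $T=H$ in an extension, since $xS(y_{(1)})\ot y_{(2)}$ is sent to $x\ot\pi(y)$.

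\begin{lemma}\label{hopfmod}
Let $L$ be steady, $T$ a right $L$-comodule algebra and $J$ an ideal which is a subcomodule. Let $W$ be a Hopf module such that $UJ=U$ for every Hopf submodule $U$. Then $W$ is a $J$-unital $T$-module.
\end{lemma}

\begin{proof}
Let $R=\Hom_k(L,T)$ be the smash product of Doi and Koppinen \cite{kop}. Its product and its action on $W$ are
\[
(ff')(l)=f(l_{(2)})_{(0)}\,f'\big(l_{(1)}f(l_{(2)})_{(1)}\big),\qquad wf=w_{(0)}f(w_{(1)}).
\]
Substituting $S(g)l$ for $l$ in the first formula shows that $(g\hits f)(l)=f(S(g)l)$ makes $R$ an $L$-module algebra. The subspace $I=\Hom_k(L,J)$ is an $L$-stable ideal.

Using the maps $l\mapsto\epsilon(l)t$ and $l\mapsto\xi(l)1$, with $t\in T$ and $\xi\in L^*$, we see that every $R$-submodule $U$ of $W$ is a Hopf submodule and that $UI\supseteq UJ=U$. So $W$ is $I$-unital, and therefore so is $W\ot L$.

Given $w\in W$, let $z=w_{(0)}\ot S^{-2}(w_{(1)})$ and choose $f\in I$ with $z=zf$. By (\ref{twist}),
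\[
zf=w_{(0)}f\big(S^{-1}(w_{(2)})w_{(1)}\big)\ot S^{-2}(w_{(3)})=w_{(0)}f(1)\ot S^{-2}(w_{(1)}).
\]
Applying $\epsilon$ to the last factor, we get $w=wf(1)$ with $f(1)\in J$.
\end{proof}

\begin{prop}\label{ext}
If $H$ is an extension of $L$ by $K$, and $K$ and $L$ are steady, then $H$ is steady.
\end{prop}

\begin{proof}
Let $R$ be an $H$-module algebra, $I$ an $H$-stable ideal and $M$ an $I$-unital module. The smash product $T=R\#H$ is a right $L$-comodule algebra through $\pi$, and $J=I\#H$ is an ideal and a subcomodule. The formula
\begin{equation}\label{induced}
(x\ot h)(r\#g)=x(h_{(1)}\hits r)\ot h_{(2)}g
\end{equation}
extends (\ref{twist}) and makes $M\ot H$ a Hopf module, with coinvariants $M\ot K$. As $K$ is steady, $M\ot K$ is $I$-unital.

If $U$ is a Hopf submodule, then $U^{\co L}$ is an $R$-submodule of $M\ot K$, and so $U^{\co L}=U^{\co L}I$. Schneider's theorem for $H$ gives
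\[
U=U^{\co L}H=U^{\co L}IH\subseteq UJ.
\]
By Lemma \ref{hopfmod}, $M\ot H$ is $J$-unital.

For any left $H$-comodule $V$, the map $x\ot v\ot h\mapsto(x\ot v_{(-1)}h)\ot v_{(0)}$ is an isomorphism of $T$-modules from $(M\ot V)\ot H$ onto a direct sum of copies of $M\ot H$. Let $N$ be a subquotient of $M\ot V$ with $NI=0$. Then $N\ot H$ is a subquotient of this $J$-unital module, and $J$ annihilates it by (\ref{induced}). Hence $N=0$.
\end{proof}

Putting together Propositions \ref{units}--\ref{ext} and Theorem \ref{criterion}, we obtain the main result.

\begin{teo}\label{main}
Let $\mathcal S$ be the smallest class of Hopf algebras over $k$ which contains
\begin{enumerate}
\item[(a)] the Hopf algebras with a nonzero integral and at most quadratic growth,
\item[(b)] the affine Hopf algebras of at most linear growth,
\item[(c)] the pointed Hopf algebras,
\item[(d)] every extension of a member of $\mathcal S$ by a member of $\mathcal S$,
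\item[(e)] every Hopf algebra whose coradical lies in the subalgebra generated by its Hopf subalgebras belonging to $\mathcal S$.
\end{enumerate}
Let $H\in\mathcal S$ act partially on a unital algebra $A$. Then every enveloping algebra of $A$ has right local units. If the partial action is symmetric, it has exactly one bilateral enveloping action, up to a unique isomorphism. In other words, every bilateral enveloping action is minimal.
\end{teo}

For example, (e) gives arbitrary free products of finite dimensional Hopf algebras, which generally have exponential growth. By (d), $\mathcal S$ contains every extension of a group algebra by a directed union of finite dimensional Hopf algebras.

When $k$ is algebraically closed, $\mathcal S$ also contains the coordinate algebra $k[G]$ of every affine group scheme of finite type whose reduced identity component is solvable. Indeed, $k[G]$ is an extension of $k[N]$ by $k[G/N]$ for each closed normal subgroup scheme $N$. Taking for $N$ the identity component reduces us to connected $G$. There is then a finite $N$ with $G/N$ smooth, namely a Frobenius kernel in positive characteristic, and $k[G/N]$ is pointed by the Lie--Kolchin theorem.

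\section{A counterexample of cubic growth}

The nonuniqueness example in \cite{AB} uses a right ideal which is not two-sided. We now show that bilateral enveloping actions can also fail to be unique, over an arbitrary field $k$.

Let $\UU$ be the hyperalgebra of $SL_2$, with divided powers $E^{(n)}$ and $F^{(n)}$ \cite[II.1.12]{jantzen}. Let $\OO$ be the category of $\UU$-modules $M=\bigoplus_{\lambda\in\mathbb Z}M_\lambda$ which are sums of their integral weight spaces and in which each vector is killed by $E^{(n)}$ for large $n$. Recall that $E^{(a)}E^{(b)}=\binom{a+b}{a}E^{(a+b)}$, that the same holds for $F$, and that
\begin{equation}\label{kostant}
E^{(a)}F^{(b)}y=\sum_{t=0}^{\min(a,b)}\binom{\lambda+a-b}{t}F^{(b-t)}E^{(a-t)}y,\qquad y\in M_\lambda.
\end{equation}
The operator $q$ below is the extremal projector of Asherova, Smirnov and Tolstoy \cite{AST}. In weight $-1$ it has no denominators.

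\begin{lemma}\label{projector}
There are $\UU$-linear idempotents $e_M:M\to M$, natural in $M\in\OO$, such that $e_M$ is the identity on the Verma module of highest weight $-1$ and is zero on sums of finite dimensional modules.
\end{lemma}

\begin{proof}
Define $q=\sum_{n\geq0}(-1)^nF^{(n)}E^{(n)}$ on $M_{-1}$. Let $r>0$, $x\in M_{-1}$ and $y\in M_{2r-1}$. Applying (\ref{kostant}) and putting $j=n-t$, we find
\[
E^{(r)}qx=\sum_jc_jF^{(j)}E^{(j+r)}x,\qquad qF^{(r)}y=\sum_jc_jF^{(j+r)}E^{(j)}y,
\]
where, by Vandermonde's identity,
\[
c_j=\sum_{t=0}^r(-1)^{j+t}\binom{j+r+t-1}{t}\binom{j+r}{j+t}=(-1)^j\sum_{t=0}^r\binom{-j-r}{t}\binom{j+r}{r-t}=0.
\]
Thus $qF^{(r)}=0$ for $r>0$, and $q$ is a projection onto the space $M^+$ of highest weight vectors of weight $-1$. For $x\in M^+$, (\ref{kostant}) gives $E^{(j)}F^{(j)}x=(-1)^jx$.

Let $e_M$ be $(-1)^jF^{(j)}qE^{(j)}$ on $M_{-1-2j}$ for $j\geq0$, and zero on the other weight spaces. It is a natural idempotent, and its image is the submodule $\sum_jF^{(j)}M^+=\UU M^+$. For a weight vector $y$, the module $\UU y$ is spanned by the vectors $F^{(a)}E^{(b)}y$. Hence $e_M(y)=0$ if and only if $q$ vanishes on $(\UU y)_{-1}$. So the kernel of $e_M$ is also a submodule, and $e_M$ is $\UU$-linear.

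The Verma module of highest weight $-1$ is generated by $M^+$. A nonzero $x\in M^+$ has $F^{(j)}x\neq0$ for all $j$, so $M^+=0$ if $M$ is a sum of finite dimensional modules.
\end{proof}

\begin{teo}\label{counter}
Suppose that there is a Hopf map $H\to k[SL_2]$ whose image is not $k$. Then some symmetric partial action of $H$ has a family of pairwise nonisomorphic bilateral enveloping actions indexed by all the left ideals of $H$.
\end{teo}

\begin{proof}
We show that condition (ii) of Theorem \ref{criterion} fails. Through the given map and inversion in $SL_2$, each left $H$-comodule is a rational $SL_2$-module, compatibly with tensor products. So $M\ot V\in\OO$ for $M\in\OO$ and every comodule $V$.

Let $R$ be the algebra of natural endomorphisms of the forgetful functor from $\OO$ to vector spaces, written on the right. Objects of $\OO$ are $R$-modules and morphisms are $R$-linear. Define $h\hits r\in R$ by
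\[
x(h\hits r)=(\mathrm{id}\ot\epsilon)\big((x\ot h)r\big),\qquad x\in M\in\OO.
\]
By naturality with respect to the comodule maps $V\to H$, $v\mapsto v_{(-1)}\xi(v_{(0)})$, for $\xi\in V^*$, the action of $R$ on the object $M\ot V$ is given by (\ref{twist}). The cases $V=k$ and $V=H\ot H$ show that $R$ is an $H$-module, and the case $V=H$ shows that it is an $H$-module algebra.

The idempotent $e\in R$ of Lemma \ref{projector} is central, because each $e_M$ is a morphism. Let $I=H\hits eR$. If $N\in\OO$ is finite dimensional, then $(N\ot H)e=0$, and so $NI=0$.

Let $M$ be the Verma module generated by a highest weight vector $x$ of weight $-1$. Then $Me=M$, so $(M\ot V)I=M\ot V$ for all $V$ by (\ref{easy}). By hypothesis, some finite dimensional comodule $V$ is a nontrivial $SL_2$-module. Its largest weight is some $n\geq1$; choose $0\neq v\in V_n$. Then $x\ot v$ is a highest weight vector of weight $n-1\geq0$. The submodule it generates maps onto the simple module of highest weight $n-1$, which is finite dimensional and hence annihilated by $I$. Therefore $M\ot V$ is not $I$-unital.
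\end{proof}

The algebra $k[SL_2]$ has cubic growth, and in characteristic zero it has a nonzero integral. So quadratic growth cannot be replaced by cubic growth in Theorem \ref{main}(a). We do not know whether the integral can be dispensed with there, nor what happens for growth strictly between quadratic and cubic.

\end{document}
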